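# Removing every permutation: lists, transfinite reductions and the cost of representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vial proved that the type isomorphisms in a non-idempotent intersection type derivation can all be turned into identities, provided intersections are *sequences*, that is, families indexed by integers called tracks. He deduced that any single reduction path of length at most $\omega$ can be replayed without permutations. We strengthen this theorem and determine its limits. For all infinitary terms and coinductive types, we describe every permutation-free representative of a derivation. One of them has types fixed in advance and uses the fewest possible tracks. In another, contexts are simply concatenated, so that plain lists suffice when intersections are finite. We then show that a family of reduction paths of arbitrary ordinal lengths can be replayed by one derivation exactly when no two paths make different choices for the same abstraction and application. Finally, we determine the cost of representation. It preserves regularity for finite types, requires exactly a PA degree for finite intersections, and requires exactly the halting problem in general.

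## 1 Permutations, Tracks and Lists

### 1.1 Three Ways to Count Resources

Non-idempotent intersection types [5, 8] give an argument one type for each of its uses. These types can be collected in three ways.

- With **multisets** (system $\mathscr R$), subject reduction holds but is not deterministic. When two occurrences of a variable have the same type, one must choose which argument derivation replaces which occurrence.
- With **lists**, contexts are concatenated, and subject reduction fails unless types are matched up to isomorphism. Explicit isomorphisms are the basis of the systems of Tsukada, Asada and Ong [15] and of Olimpieri [13].
- With **sequences** (Vial's system $\mathtt S$ [17]), each element of an intersection carries a *track*. Contexts are joined by disjoint union, types are matched by equality, and subject reduction is deterministic.

Throughout, types are coinductive, intersections are countable, and no validity condition is imposed. Typable terms therefore need not normalize.

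### 1.2 Removing Permutations

Vial [16] compares these approaches through *operable* derivations, whose application rules carry isomorphisms. His main theorem says that every operable derivation is isomorphic to a *trivial* one, in which they are identities. It covers finite terms and the infinitary calculus $\Lambda^{001}$ of [11]. It implies that an $\mathscr R$-derivation and one of its reduction paths of length at most $\omega$ can be represented in $\mathtt S$. Vial also conjectures that isomorphisms can be removed from the calculus of [15], if its lists are replaced by sequences.

For finite simply typed terms, Clairambault and Forest [6] have since shown that lists without isomorphisms describe the interpretation in thin spans of groupoids. There, types that match up to symmetry can be made to match exactly. The finite, simply typed case of our result on lists should be credited to them.

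### 1.3 Contributions and Challenges

Our results hold for the calculus $\Lambda^{111}$ of *all* finite and infinite terms.

1. We parametrize all trivial representatives of an operable derivation (Proposition 8). One can prescribe all types in advance, or require that contexts be concatenated (Theorem 1). For the constructs of the pure $\lambda$-calculus, the second form gives what Vial conjectured, without giving up lists.
2. We characterize the families of transfinite reduction paths that one $\mathtt S$-derivation can represent (Theorem 2).
3. We find the exact computational strength of representation (Theorem 3). In particular, some finitely presented derivation has no computable trivial representative.

The difficulty is that neither types, derivations nor reductions support an induction. We work instead with a graph that follows a type symbol through a derivation. It is a form of Girard's geometry of interaction [9], and it refines Vial's threads. Accattoli, Dal Lago and Vanoni [1, 2] use such graphs on finite derivations and prove their acyclicity. We obtain acyclicity without normalization from the Danos–Regnier criterion [7]. We then apply it a second time, to a modified graph, to show that the constraints imposed by concatenation are never circular.

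## 2 Rigid Intersection and the Representation Problem

### 2.1 Tracks and Types

Terms are generated coinductively by $t::=x\mid\lambda x.t\mid t\,u$, up to $\alpha$-conversion. A term is in $\Lambda^{001}$ if each of its infinite branches enters an argument infinitely often.

Let $\mathbb T=\mathbb N\setminus\{0,1\}$ be the set of **argument tracks**. The **$\mathtt S$-types** are generated coinductively by
$$T::=o\mid (k\cdot S_k)_{k\in K}\to T\qquad(K\subseteq\mathbb T),$$
where $o$ ranges over type variables. A type is a labelled tree, with the target of an arrow on track $1$ and the element $S_k$ of its source on track $k$. We write $T|_c$ for the subtype at position $c$, and $S\multimap T$ for $(2\cdot S)\to T$. Arrows associate to the right.

An **isomorphism** of types, or of sequences of types, is a bijection of positions that preserves the tree structure, the labels and the track $1$. An **$\mathscr R$-type** is an isomorphism class of $\mathtt S$-types. Thus an arrow $\mathscr R$-type consists of a countable multiset of $\mathscr R$-types and a target.

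For each arrow $\mathscr R$-type $\tau$, fix an enumeration of its source by an initial segment $K_\tau$ of $\mathbb T$. An $\mathtt S$-type is **canonical** if the source of each of its arrows is indexed according to these enumerations. Every $\tau$ has a canonical representative $\hat\tau$, obtained by relabelling any representative. It is unique, by induction on positions.

### 2.2 Operable and Trivial Derivations

A context maps variables to sequences of types. The union $\uplus$ of sequences is defined when their tracks are disjoint. An **operable derivation** is a possibly infinite tree built with the rules
$$\frac{\psi:S\cong S'}{x:(k\cdot S)\vdash x:S'}\ \mathtt{ax}\qquad\qquad\frac{C;x:(k\cdot S_k)_{k\in K}\vdash t:T}{C\vdash\lambda x.t:(k\cdot S_k)_{k\in K}\to T}\ \mathtt{abs}$$

$$\frac{C\vdash t:(k\cdot S_k)_{k\in K}\to T\qquad(D_k\vdash u:S'_k)_{k\in K'}\qquad\phi:(k\cdot S_k)_{k\in K}\cong(k\cdot S'_k)_{k\in K'}}{C\uplus\biguplus_{k\in K'}D_k\vdash t\,u:T}\ \mathtt{app}$$

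The isomorphisms are part of the derivation, and $\phi$ is called an **interface**. The derivation is **trivial**, or an $\mathtt S$-derivation, if they are all identities. In [16], $\psi$ is always an identity; we also allow isomorphisms on variables. A derivation has **finite width** if all its sequences, in types and in contexts, are finite. It is **canonical** if all its types are.

The root is at the bottom. The premise of an abstraction node $\ell$ is $\ell\cdot0$. The premises of an application node $a$ are the function $a\cdot1$ and the arguments $a\cdot k$. We write $\mathrm{Arg}(a)$ for the set of edges from $a$ to its arguments.

An entry in the context of a node other than an axiom passes to exactly one premise. A maximal succession of such entries is a **resource**. It starts at the root, or at the premise of the abstraction that binds it. It either ends at an axiom or follows an infinite branch, which we do not exclude. We write $\mathrm{Bd}(\ell)$ for the resources bound at $\ell$, and $\mathrm{Fr}(x)$ for the resources of $x$ at the root.

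A **wire** $w$ is a node or a resource, and $T(w)$ is its type. Each rule provides isomorphisms called **links**.

- An axiom $a$ with resource $r$ links $T(r)$ to $T(a)$ by $\psi$.
- An abstraction $\ell$ links $T(\ell)|_1$ to $T(\ell\cdot0)$. It links $T(\ell)|_k$ to $T(r)$, where $r\in\mathrm{Bd}(\ell)$ has track $k$. These links are identities.
- An application $a$ links $T(a\cdot1)|_1$ to $T(a)$ by the identity, and $T(a\cdot1)|_k$ to $T(a\cdot\phi(k))$ by the restriction of $\phi$.

An **isomorphism** between two derivations of the same term consists of:

- a bijection of nodes preserving the tree structure and the tracks $0$ and $1$;
- a bijection of resources preserving their variables and the nodes where they occur;
- an isomorphism from the type of each wire to the type of its image.

These must carry the links of each rule to those of the corresponding rule. In the setting of [16], this is Vial's notion.

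### 2.3 The Question of Representability

An **$\mathscr R$-derivation** is built by the same rules with $\mathscr R$-types, multiset sum and multiset equality. We keep names for its resources: a context is a family of types indexed by resources, which each application distributes among its premises. Any tree of multiset judgments obeying the rules can be presented in this way, by choosing the distributions from the root upwards. If erasing the tracks and isomorphisms of $P$ gives $\Pi$, we say that $P$ **lies over** $\Pi$.

Finding some trivial derivation over $\Pi$ is easy. A **numbering** of $\Pi$ consists of:

- a bijection $\mathrm{Bd}(\ell)\to K_\tau$ for each abstraction $\ell$ of type $\tau$;
- a bijection $\mathrm{Arg}(a)\to K_\tau$ for each application $a$ whose function has type $\tau$;
- an injection $\mathrm{Fr}(x)\to\mathbb T$ for each variable $x$.

The bijections must respect types, according to the enumeration fixed for $\tau$. They exist by the typing rules.

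**Observation.** *Every numbering of $\Pi$ defines a canonical trivial derivation over $\Pi$.*

Indeed, replace each type $\tau$ by $\hat\tau$ and use the numbers as tracks. There is no track conflict, because the resources of a variable in one context all belong to one set $\mathrm{Bd}(\ell)$ or $\mathrm{Fr}(x)$.

This construction ignores interfaces, and it uses tracks freely. So two questions remain: can it preserve the interfaces, and are tracks needed at all?

Let $\prec$ be a linear order on $\mathbb T$. A trivial derivation is **$\prec$-ordered** if, in every application rule and for every $x$:

- the tracks of $C(x)$ precede those of each $D_k(x)$;
- the tracks of $D_k(x)$ precede those of $D_{k'}(x)$ whenever $k\prec k'$.

In other words, $\uplus$ is concatenation. A **list derivation** is a trivial derivation of finite width that is ordered for the usual order and whose sources are indexed by initial segments of $\mathbb T$. Forgetting its tracks gives a derivation with plain lists, concatenated contexts and no permutation rule.

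**Theorem 1 (Representation).** *Let $P$ be an operable derivation of a term of $\Lambda^{111}$.*

1. *$P$ is isomorphic to a canonical trivial derivation. If no sequence in $P$ has more than $n$ elements, this derivation can be chosen to use only the argument tracks $2,\dots,n+1$.*
2. *If $\prec$ has the order type of $\mathbb Q$, then $P$ is isomorphic to a $\prec$-ordered trivial derivation. If $P$ has finite width, it is isomorphic to a list derivation.*

The bound in (1) is optimal, since $n$ elements need $n$ tracks. In (2), a dense order cannot be avoided. To see this, take $\lambda x.u$ with $u=f\,u\,x\,u$, and type each argument once, with $o$. Concatenation then orders the resources of $x$ like $\mathbb Q$.

## 3 Nets and Lines

### 3.1 Following a Type Symbol

We need a class of structures closed under the contraction of a single redex. A **net** consists of typed wires and of gates. Each port of a gate is an input or an output, and holds one wire. A wire is held by at most one input and at most one output. There are three kinds of gates.

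- A **relay** has one input, one output, and an isomorphism between the types of their wires.
- A **$\lambda$-gate** has a *principal* output, whose wire has an arrow type $T$. For each track $k$ at the root of $T$, it has an *auxiliary* port and an isomorphism from $T|_k$ to the type of the wire at that port. Port $1$ is an input, and the other auxiliary ports are outputs.
- An **@-gate** is defined in the same way, with inputs and outputs exchanged.

The wires and links of a derivation form a net whose gates are its nodes. Axioms are relays. The principal wire of an abstraction $\ell$ is $\ell$, and that of an application $a$ is $a\cdot1$.

The **graph** of a net has as vertices the pairs $(w,c)$, where $c$ is a position of $T(w)$. An isomorphism $\chi:T(w)|_c\to T(w')$ belonging to a gate contributes an edge between $(w,cd)$ and $(w',\chi(d))$ for every position $d$. Loops and parallel edges count as cycles. The connected components are called **lines**.

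A vertex $(w,c)$ has one edge for each port holding $w$, except that $(w,\varepsilon)$ has none at a principal port. In particular, it has degree at most two.

For an abstraction $\ell$ and an application $a$, let $\theta_\ell$ and $\theta_a$ be the lines of $(\ell,\varepsilon)$ and $(a\cdot1,\varepsilon)$. We say that $\ell$ and $a$ are **joined** if $\theta_\ell=\theta_a$.

**Lemma 4.** *In a derivation, a line is $\theta_\ell$ for at most one $\ell$, and $\theta_a$ for at most one $a$.*

*Proof.* Call $(w,c)$ even or odd according to the number of argument tracks in $c$. A port holding $w$ is the *exit* of $(w,c)$ if it is an input and the vertex is even, or an output and the vertex is odd. Otherwise it is the *entrance*.

Every edge goes from an exit to an entrance. Indeed, the edges of relays and of ports $1$ connect an input and an output, and preserve parity. The other edges connect two ports of the same direction, and change parity.

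Lines are therefore directed, with in-degree and out-degree at most one. The vertex $(\ell,\varepsilon)$ has no incoming edge, and $(a\cdot1,\varepsilon)$ has no outgoing edge. A line has at most one vertex of each kind. ∎

### 3.2 Acyclicity

Consider the multigraph whose vertices are the gates and whose edges are the wires held by two ports. A **switching cycle** is a simple cycle of this multigraph that does not use two auxiliary ports of the same $\lambda$-gate. Following [7], a net is **correct** if it has no switching cycle.

**Lemma 5.** *Suppose that the gates of a net are the nodes of a rooted tree. Suppose that each wire held by two ports either is the unique wire representing a tree edge, or connects a $\lambda$-gate to a gate strictly above it. Suppose also that all wires going upwards from a $\lambda$-gate leave by auxiliary ports. Then the net is correct. In particular, the net of a derivation is correct.*

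*Proof.* Take a gate $g$ of least height on a simple cycle. Wires connect distinct comparable gates, so both wires of the cycle at $g$ go upwards. If $g$ is a $\lambda$-gate, the cycle is not a switching cycle. Otherwise these wires lead to two different children of $g$. The rest of the cycle cannot pass from one of their subtrees to the other without meeting $g$ or a gate below it, which is impossible. ∎

**Lemma 6 (Acyclicity).** *The graph of a correct net has no cycle.*

*Proof.* Among all correct nets and all cycles in their graphs, choose a cycle $\gamma$ with the fewest edges from gates other than relays. It has at least one such edge. Otherwise it would run along a closed chain of relays, which is a switching cycle.

Relay edges preserve the length of $c$ in $(w,c)$. Along any other edge, this length is greater by one at the principal port. Take a vertex of $\gamma$ where the length is maximal, and extend it to a maximal run of relay edges in $\gamma$. By maximality of the length, the run ends at a principal port on both sides.

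One of these ports is an output and the other an input. So a possibly empty chain of relays connects the principal ports of a $\lambda$-gate $g$ and an @-gate $h$. Let $\chi$ be the composite isomorphism along the chain.

Delete $g$, $h$ and the chain. For each auxiliary port $k$ of $g$, put a relay between its wire and the wire at port $\chi(k)$ of $h$, carrying the composite isomorphism. Since $\chi$ preserves track $1$, each new relay has one input and one output.

In the graph, this deletes the line formed by the roots of the types on the chain, and replaces each path through $g$, the chain and $h$ by one relay edge. Thus $\gamma$ becomes a cycle with fewer non-relay edges. It remains to check that the new net is correct, which is the usual cut elimination argument.

A switching cycle in the new net must use $m\geq1$ new relays. Removing them leaves $m$ paths of the old net, and $m$ of their $2m$ ends are at auxiliary ports of $h$. Take a path with such an end.

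- If its other end is also at $h$, it forms a switching cycle through $h$.
- If its other end is at $g$, closing it along the chain gives a switching cycle, since only one auxiliary port of $g$ is used.

Both cases contradict the correctness of the old net. ∎

### 3.3 Dependencies between Lines

Under concatenation, the order of the source of an abstraction depends on the orders at the applications in its body. Accordingly, write $\theta_\ell\rhd\theta_a$ whenever the application $a$ is above the abstraction $\ell$.

**Lemma 7.** *In every operable derivation, the relation $\rhd$ has no cycle.*

*Proof.* Otherwise there are distinct lines $\theta_1,\dots,\theta_n$ with
$$\theta_i=\theta_{\ell_i},\qquad\theta_{i+1}=\theta_{a_i},\qquad a_i\text{ above }\ell_i,$$
where indices are taken modulo $n$. Each $\theta_i$ is a finite path from $(\ell_i,\varepsilon)$ to $(a_{i-1}\cdot1,\varepsilon)$.

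Add a new argument track $*$ to the alphabet. Give every arrow on these lines an additional source element $o$, on track $*$. The isomorphisms of the gates map vertices of a line to vertices of the same line, so they extend to the new leaves.

By Lemma 4, the gates $\ell_i$ and $a_i$, and no others, now need an additional auxiliary port. Connect the new output of $\ell_i$ to the new input of $a_i$ by a wire of type $o$.

Since $a_i$ is above $\ell_i$, the resulting net is correct by Lemma 5. But the new leaves form a copy of each $\theta_i$, and the new wires connect these copies into a cycle. This contradicts Lemma 6. ∎

## 4 Representation Theorem

### 4.1 All the Trivial Representatives

Fix an operable derivation $P$. An edge between vertices $v$ and $v'$ comes with an isomorphism $\chi$ between the subtypes they point to. For every position $d$, there is also an edge between $vd$ and $v'\chi(d)$.

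If $v$ points to an arrow, let $\mathrm{Tr}(v)$ be the set of tracks of its source. Each edge then gives a bijection $\mathrm{Tr}(v)\to\mathrm{Tr}(v')$. By Lemma 6, these bijections identify all the sets $\mathrm{Tr}(v)$ on a line $\theta$ of arrows with a single set $\mathrm{Tr}(\theta)$, without identifying two elements of the same $\mathrm{Tr}(v)$. We identify $\mathrm{Bd}(\ell)$ with $\mathrm{Tr}(\theta_\ell)$ by tracks, and $\mathrm{Arg}(a)$ with $\mathrm{Tr}(\theta_a)$ by the interface.

A **labelling** $\nu$ consists of an injection $\mathrm{Tr}(\theta)\to\mathbb T$ for each line of arrows, and an injection $\mathrm{Fr}(x)\to\mathbb T$ for each variable. These injections are chosen independently.

**Proposition 8.** *The isomorphisms from $P$ onto trivial derivations are in bijection with the labellings of $P$.*

*Proof.* Let $\nu$ be a labelling, and write $\nu(v,k)$ for its value on $k\in\mathrm{Tr}(v)$. For each vertex $v$, relabel the subtype at $v$ by
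$$\Psi_v(\varepsilon)=\varepsilon,\qquad\Psi_v(d\cdot1)=\Psi_v(d)\cdot1,\qquad\Psi_v(d\cdot k)=\Psi_v(d)\cdot\nu(vd,k)\quad(k\geq2).$$
Each $\Psi_v$ is an isomorphism onto an $\mathtt S$-type, and its restriction to the subtype at $d$ is $\Psi_{vd}$.

Consider an edge from $v$ to $v'$ with isomorphism $\chi$. Since $vd$ and $v'\chi(d)$ are adjacent, induction on $d$ gives $\Psi_{v'}\circ\chi=\Psi_v$. So every link becomes an identity.

Give each resource and each argument edge the track assigned by $\nu$. As in the Observation, no track conflict occurs. We obtain a trivial derivation $P^\nu$ and an isomorphism $P\to P^\nu$.

Conversely, an isomorphism onto a trivial derivation gives an injection $\mathrm{Tr}(v)\to\mathbb T$ at each arrow. These injections agree across edges, because links are carried to identities. With the new tracks of the free resources, they form a labelling. The links force the new tracks of bound resources and of arguments, so the two constructions are inverse to each other. ∎

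### 4.2 Proof of Theorem 1

**Canonical types.** All arrows on a line $\theta$ have the same $\mathscr R$-type $\tau$, and each element of $\mathrm{Tr}(\theta)$ has a well-defined $\mathscr R$-type. Choose a bijection $\mathrm{Tr}(\theta)\to K_\tau$ that respects types. Map each $\mathrm{Fr}(x)$ onto an initial segment of $\mathbb T$. Proposition 8 gives (1).

**Concatenation.** We look for linear orders on the sets $\mathrm{Tr}(\theta)$. Such orders determine an order on the premises of each application $a$: first the function, then the arguments in the order of $\mathrm{Tr}(\theta_a)$.

Two distinct resources of the same $\mathrm{Bd}(\ell)$ either follow the same infinite branch, or *separate* at a unique application above $\ell$. We require:

> $(R_\ell)$ Two resources of $\mathrm{Bd}(\ell)$ that separate are ordered in $\mathrm{Tr}(\theta_\ell)$ like the premises they enter.

Suppose that orders have been given on all lines $\theta'$ with $\theta_\ell\rhd\theta'$. Then $(R_\ell)$ can be met. Order the resources lexicographically by their branches, and order those with the same branch arbitrarily.

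Now introduce a propositional variable for each comparison between two elements of a set $\mathrm{Tr}(\theta)$. The axioms of linear orders and the requirements $(R_\ell)$ form a set of propositional formulas, in which each separating pair contributes a literal or an equivalence.

A finite subset of these formulas involves finitely many lines. By Lemma 7, we can list them so that $\theta'$ comes before $\theta$ whenever $\theta\rhd\theta'$. Order all unlisted lines arbitrarily, and then treat the listed lines in turn. If the current line is some $\theta_\ell$, then $\ell$ is unique by Lemma 4, and we order the line so as to meet $(R_\ell)$. Otherwise we order it arbitrarily. This satisfies the finite subset. By compactness, all the requirements can be met together.

Order each $\mathrm{Fr}(x)$ by the same lexicographic rule. Every countable linear order embeds in $\mathbb Q$, so there is a labelling $\nu$ made of increasing maps into $(\mathbb T,\prec)$. The requirements say that $P^\nu$ is $\prec$-ordered. If $P$ has finite width, use instead the increasing maps onto initial segments of $\mathbb T$, which gives a list derivation. ∎

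The two forms cannot be combined in general. In $\lambda x.f\,x\,x$, the occurrences of $x$ may have types $o,o'$ or $o',o$. The resulting abstractions have the same canonical type, but different list types.

## 5 Families of Reduction Paths

### 5.1 Choices and Limits

Let $\Pi$ be an $\mathscr R$-derivation of a term with a redex at position $b$. Each node $a$ typing this redex has an abstraction $\ell$ as its function premise. A **step** at $b$ chooses, for each such $a$, a type-preserving bijection $\rho:\mathrm{Bd}(\ell)\to\mathrm{Arg}(a)$. We call $(\ell,a,\rho)$ a **contraction**.

The reduct replaces the subderivation at $a$ by the one at $\ell\cdot0$, with two changes for each $r\in\mathrm{Bd}(\ell)$:

- in every context, $r$ is replaced by the resources of the argument $\rho(r)$;
- the axiom of $r$ is replaced by that argument derivation. If $r$ has no axiom, the argument derivation is discarded.

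The typed terms are updated by substitution. The rules remain valid, and the context and type at position $b$ are unchanged. No node is created. Surviving abstractions and applications keep their arrow types and their sets $\mathrm{Bd}(\ell)$ and $\mathrm{Arg}(a)$. Thus contractions can always be named by nodes of the initial derivation.

A **path** from $\Pi$ is a sequence $(\Pi_\beta)_{\beta<\alpha}$ with $\Pi_0=\Pi$ and a step before each successor index. At each limit $\beta<\alpha$, the depths of the steps must tend to infinity, as in strong convergence [11]. The nodes, types and contexts below any given height are then eventually constant, and $\Pi_\beta$ is their limit. No convergence is required at $\alpha$ itself.

A trivial derivation reduces by the same construction, with $\rho$ matching equal tracks. Tracks and types are inherited at steps and at limits. A trivial derivation $P$ over $\Pi$ **follows** a path if this deterministic reduction makes exactly the choices of the path. Equivalently, every contraction of the path preserves the tracks of $P$.

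**Lemma 9 (Lifting).** *Let a trivial derivation $P$ reduce to $P'$ along a path. If $\ell$ and $a$ are joined in $P'$, then they are joined in $P$. More precisely, their line in $P'$ becomes a walk in the graph of $P$ after inserting edges from contracted abstractions, contracted applications and replaced axioms.*

*Proof.* We use induction on the length of the path. In one step, surviving gates keep their ports, types and edges. The wires between them are obtained by fusing old wires in two ways.

For a contraction $(\ell_0,a_0,\rho)$, the wire $a_0$ is fused with $\ell_0\cdot0$. If $r\in\mathrm{Bd}(\ell_0)$ has track $k$ and axiom $a_r$, the wire $a_0\cdot k$ is fused with $a_r$. For every position $c$, these fusions correspond to the walks
$$(a_0,c),\ (\ell_0,1c),\ (\ell_0\cdot0,c)\qquad\text{and}\qquad(a_0\cdot k,c),\ (\ell_0,kc),\ (r,c),\ (a_r,c).$$
Inserting these walks lifts any line of the reduct. Discarding an argument only removes edges.

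At a limit, the line joining $\ell$ and $a$ is finite. Its gates and the wires between them lie below some height, so the same line already exists at an earlier stage. ∎

### 5.2 Simultaneous Representation

A family of paths from $\Pi$ is **consistent** if it contains no two contractions $(\ell,a,\rho)$ and $(\ell,a,\rho')$ with $\rho\neq\rho'$.

**Theorem 2.** *For a family $\mathcal F$ of paths from $\Pi$, of arbitrary ordinal lengths, the following are equivalent.*

1. *$\mathcal F$ is consistent.*
2. *Some trivial derivation over $\Pi$ follows every path of $\mathcal F$.*

*The derivation in (2) can be chosen in either form of Theorem 1. In particular, every single path is represented, and a family is represented as soon as every two of its paths are.*

*Proof.* If (2) holds, $\rho$ is determined by the tracks of $\mathrm{Bd}(\ell)$ and $\mathrm{Arg}(a)$, so (1) holds.

Assume (1). We may close $\mathcal F$ under nonempty initial segments. Call a subfamily *sparse* if its distinct contractions share no node.

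A sparse family is followed by some trivial derivation. Indeed, for each of its contractions $(\ell,a,\rho)$, number $\mathrm{Arg}(a)$ and transfer the numbers to $\mathrm{Bd}(\ell)$ through $\rho$. Complete this to a numbering and apply the Observation.

By Zorn's lemma, there is a maximal sparse subfamily $\mathcal F_0$. Let $P$ follow it. Suppose that $\mathcal F_0\neq\mathcal F$, and take a shortest path $\pi\in\mathcal F\setminus\mathcal F_0$. Its proper initial segments belong to $\mathcal F_0$. It must have a last step, since otherwise adding it would add no contraction.

Thus $P$ follows $\pi$ up to that last step. For each contraction $(\ell,a,\rho)$ of the step, $\ell$ is the function premise of $a$ in a reduct of $P$. By Lemma 9, $\ell$ and $a$ are joined in $P$. The same holds for every contraction of $\mathcal F_0$.

By Lemma 4, two of these contractions that share one node share both. By consistency, they are equal. So $\mathcal F_0\cup\{\pi\}$ is sparse, a contradiction. This proves (2).

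For joined nodes of a trivial derivation, matching equal tracks is the identification of $\mathrm{Bd}(\ell)$ and $\mathrm{Arg}(a)$ through their line. By Proposition 8, all isomorphic trivial derivations therefore follow the same paths, so we may apply Theorem 1.

Finally, one path contracts each node at most once, and an inconsistency involves at most two paths. ∎

## 6 The Cost of Representation

A derivation is **computable** if its nodes, terms, types, contexts and isomorphisms are given by algorithms on positions. It is **regular** if it has finite width and finite contexts, and only finitely many distinct subderivations, subtypes and restrictions of isomorphisms to subtypes. A regular derivation has a finite presentation. A **representative** of $P$ is a trivial derivation isomorphic to $P$.

Let $\varphi_n$ be the $n$-th partial computable function, and $\emptyset'$ the halting problem. We use the following classical equivalence [10, 14]. An oracle computes a member of every nonempty, computably bounded $\Pi^0_1$ class if and only if it computes some $\delta:\mathbb N\to\{0,1\}$ with $\delta(n)\neq\varphi_n(n)$ whenever the latter is defined. Such an oracle has **PA degree**. It cannot be computable.

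**Theorem 3.**

1. *A regular operable derivation whose types are finite has a regular representative.*
2. *Let $P$ be computable and of finite width, with computable sizes of sequences. Every oracle of PA degree computes a representative of $P$. Conversely, there is a regular derivation of a closed term of $\Lambda^{001}$, using only the argument tracks $2$ and $3$, all of whose representatives have PA degree.*
3. *Every computable operable derivation has a representative computable from $\emptyset'$. Conversely, there is a computable derivation of a finite term all of whose representatives compute $\emptyset'$.*

The lower bounds follow the pattern of noncomputable graph colourings [4]: two choices must be made before one knows whether they will be connected. For (2), we also use the idea that linear terms with recursion can simulate machines [3].

### 6.1 Upper Bounds

**Proof of (1).** Take a labelling onto initial segments of $\mathbb T$. The *state* of a node consists of its subderivation in $P$, together with the values of the labelling on the arrows and resources of its judgment. There are finitely many states. For each one, choose a node having that state.

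Reassign states from the root upwards. The root keeps its state. If a node has received state $s$, give its premises the states of the corresponding premises of the node chosen for $s$.

The conditions defining a labelling involve only a node and its premises, so the reassigned values form a labelling. In the resulting trivial derivation, the subderivation at a node depends only on its state. It is therefore regular. ∎

**Upper bound in (2).** Consider the functions that assign to each arrow vertex $v$ a bijection from $\mathrm{Tr}(v)$ onto an initial segment of $\mathbb T$, compatibly with all edges. They form a computably bounded $\Pi^0_1$ class, which is nonempty by Lemma 6. Leave the tracks of free resources unchanged. The construction of Proposition 8 is then effective in any member of the class. ∎

**Upper bound in (3).** Lying on the same line is computably enumerable. With $\emptyset'$, find the least vertex on the line of a given arrow, in a fixed enumeration, and a walk to that vertex. Label the line by the tracks at that vertex, and keep the tracks of free resources. The resulting injections and their ranges are computable from $\emptyset'$, hence so is $P^\nu$. ∎

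### 6.2 Hiding a Permutation

Both lower bounds use the following construction. For $J\subseteq\mathbb T$, put
$$\sigma=(i\cdot o)_{i\in J}\to o,\qquad\kappa=\sigma\multimap o.$$
We use terms $X=\lambda y.X'$ of type $\sigma$ and $Z=\lambda x.x\,U$ of type $\kappa$.

In a trivial derivation $P_0$, *mark* some applications whose function has type $\kappa$, and assign an involution of $J$ to each of them. Let $P$ be obtained by making their interfaces permute the source of $\sigma$ by these involutions.

**Lemma 10.** *Suppose that a finite reduction of $P_0$, contracting no marked application, makes a marked application with involution $\iota$ type a subterm $Z\,X$. Let $\ell$ be the node $\lambda y$ of this $X$, and $a$ the node $x\,U$ of this $Z$. In every representative of $P$, the resource of $\ell$ originally on track $i$ has the same track as the argument of $a$ originally on track $\iota(i)$.*

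*Proof.* In the reduct, $\ell$ and $a$ are joined by three edges. They belong to the marked application, the abstraction $\lambda x$ and the axiom for $x$. Lemma 9 gives a walk in $P_0$ with exactly one edge from a marked application.

The involutions move only leaves, so this is also a walk in $P$. It transports tracks by $\iota$. Proposition 8 concludes. ∎

### 6.3 A Regular Derivation with No Computable Representative

**The machine.** Take a register machine [12] with $r\geq3$ registers, whose instructions are increments and zero tests with decrement. Choose it so that, from state $q_0$ and contents $(n,0,\dots,0)$, it reaches a halting state $h_j$ if $\varphi_n(n)=j\in\{0,1\}$, and otherwise runs forever.

Add a *fork* instruction. It starts a separate run at $q_0$ on $(m_1,0,\dots,0)$, where $m_1$ is the content of register 1, and continues the current run with register 1 reset. Add a driver, with initial state $q_*$, that repeats the following forever: copy register 2 to register 1 using register 3, fork, and increment register 2. Started on zeros, it launches one run for each $n$.

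**The term.** Unless stated otherwise, each argument is typed once, and each argument and axiom uses track $2$. Put $I=\lambda x.x$ and $\bot=I\,\bot$. The closed term $\bot$ can be given any type $T$, using $I:T\multimap T$. Take $J=\{2,3\}$ and
$$X=\lambda y.\bot\,y\,y,\qquad Z=\lambda x.x\,(\bot\,\bot).$$
In $X$, the first $y$ has axiom track $2$ and the second has axiom track $3$. In $Z$, the argument $\bot\,\bot$ is typed twice with $o$. On track $2$, its right $\bot$ is untyped. On track $3$, its right $\bot$ is typed once, with $o$. These two derivations can be told apart in every representative.

Define regular types and numerals by
$$A=\underbrace{N\multimap\cdots\multimap N}_{r-1}\multimap\sigma\multimap\kappa\multimap o,\qquad B=B\multimap N\multimap A,\qquad N=B\multimap B\multimap A,$$
$$\underline0=\lambda fg.f\,g\,\underline0,\qquad\mathsf s(M)=\lambda fg.g\,f\,M,\qquad\underline{n+1}=\mathsf s(\underline n).$$
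Numerals have type $N$. Let $\vec v$ be the list of variables $m_1\cdots m_r\,x\,z$, and let $\vec v_{-i}$ omit $m_i$. For each state $q$, define closed terms $E_q:B$ and $M_q:N\multimap A$. First,
$$E_q=\lambda u\,m_i\,\vec v_{-i}.\ \bot\,u\,(M_q\,\vec v),$$
with one copy of this definition for each tested register $i$. The term $M_q$ depends on the instruction at $q$:

| Instruction | $M_q$ |
|---|---|
| increment $i$, go to $q'$ | $\lambda\vec v.\ I\,M_{q'}\,\vec v[\mathsf s(m_i)/m_i]$ |
| if $m_i=0$ go to $q'$, else decrement and go to $q''$ | $\lambda\vec v.\ m_i\,E_{q'}\,E_{q''}\,\vec v_{-i}$ |
| fork, go to $q'$ | $\lambda\vec v.\ \bot\,(M_{q_0}\,m_1\,\underline0\cdots\underline0\,X\,Z)\,(M_{q'}\,\underline0\,m_2\cdots m_r\,x\,z)$ |
| halt | $\lambda\vec v.\ \bot\,m_1\cdots m_r\,(z\,x)$ |

Every bound variable except $y$ occurs exactly once, and all recursive calls lie inside arguments. Hence $t=M_{q_*}\,\underline0\cdots\underline0\,\bot\,\bot$ is a closed term of $\Lambda^{001}$, and the stated types give it a regular trivial derivation $P_0$ of type $o$.

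Mark the applications $z\,x$ in the halting states. Assign the identity in $M_{h_0}$, and the exchange of $2$ and $3$ in $M_{h_1}$. The resulting operable derivation $P$ is regular.

**Lower bound in (2).** We have
$$\underline0\,E\,E'\to^*E\,E'\,\underline0\qquad\text{and}\qquad\underline{n+1}\,E\,E'\to^*E'\,E\,\underline n.$$
So each instruction is simulated by a finite reduction, which leaves the next configuration as a subterm and passes on the last two arguments.

Simulating the driver produces a subterm $M_{q_0}\,\underline n\,\underline0\cdots\underline0\,X\,Z$. Tracing its last two arguments back along this finite reduction, we compute their original occurrences $X_n$ and $Z_n$ in $t$. Each is typed by exactly one node. If $\varphi_n(n)=j\in\{0,1\}$, a further finite reduction produces $Z_n\,X_n$ at the marked application of a copy of $M_{h_j}$. No marked application is contracted on the way.

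Let $P_*$ be a representative of $P$. In $P_*$, compare the axiom track of the first $y$ in $X_n$ with the track of the argument derivation in $Z_n$ whose right $\bot$ is untyped. Put $\delta(n)=1$ if they are equal, and $\delta(n)=0$ otherwise.

The function $\delta$ is total and computable from $P_*$. By Lemma 10, $\delta(n)=1-j$ whenever $\varphi_n(n)=j\in\{0,1\}$. Thus $P_*$ has PA degree. ∎

### 6.4 A Finite Term Encoding the Halting Problem

**Lower bound in (3).** Put $p_0=o$ and $p_{i+1}=(\,)\to p_i$. These types have no argument track, so isomorphisms leave them unchanged and we can use them as tags. We use one free variable $e$. Each of its axioms receives the type required at that place, and a track that codes its position.

Take $J=\mathbb T$ and
$$X=\lambda y.e\,(e\,y),\qquad Z=\lambda x.x\,(e\,e),\qquad W=\lambda wxz.\ e\,(z\,x)\,(w\,w\,x\,z).$$
In $X$, type $e\,y$ once for each $i\geq2$, with type $p_i$ and using the resource of $y$ on track $i$. In $Z$, type $e\,e$ with $o$ on each track $i\geq2$, giving its right $e$ the type $p_i$.

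Fix $n$, and let $h\in\{2,3,\dots,\infty\}$ be two plus the running time of $\varphi_n(n)$. For integers $2\leq s\leq h$, define
$$A_s=(j\cdot A_j)_{s<j\leq h}\to\sigma\multimap\kappa\multimap o.$$
Derive $W:A_s$ as follows.

- If $s<h$, leave $z\,x$ untyped. In $w\,w\,x\,z$, the head $w$ uses the resource on track $s+1$. The argument $w$ uses the remaining resources, each on its own track.
- If $s=h$, leave $w\,w\,x\,z$ untyped and type $z\,x$. Mark this application with the transposition of $2$ and $h$, which is the identity if $h=2$.

Type $W\,W\,X\,Z$ with $o$, using $A_2$ for the first $W$ and all $A_j$ with $2<j\leq h$ for the second. Finally, type the finite term
$$e\,\bigl(e\,(W\,W\,X\,Z)\bigr)$$
with one argument derivation for each $n$. The $n$-th one has type $p_n$ and contains the derivation just described. The resulting $P$ is computable, because $j\leq h$ is decidable from $j$ and $n$.

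We have $W\,W\,X\,Z\to^*e\,(Z\,X)\,(W\,W\,X\,Z)$. If $h$ is finite, then $h-1$ repetitions of this reduction make the marked application of the $n$-th derivation type $Z\,X$. So Lemma 10 applies.

Given a representative $P_*$, find the argument derivation tagged $p_n$. In it, read the track $m$ of the resource of $y$ tagged $p_2$. Ask whether the application $x\,(e\,e)$ has an argument on track $m$.

- If it has none, then $h=\infty$ by Lemma 10.
- Otherwise, read the tag $p_i$ of that argument. By Lemma 10, $h$ is finite if and only if $h=i$, which is decidable.

Thus $P_*$ computes $\emptyset'$. This completes the proof of Theorem 3. ∎

## 7 Conclusion

Isomorphisms can be removed from every derivation of every infinitary term, and the only freedom in doing so is one injection for each line of arrows and each free variable. This freedom suffices to fix all types in advance, or to make contexts concatenate. Tracks are therefore unnecessary for representing a derivation of finite width. Their role is dynamic: reduction preserves tracks, but not the order of concatenation.

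The only obstruction to representing several reduction paths together is a direct disagreement between two of them. Representation is not effective, however, even for finitely presented derivations.

We have treated the pure $\lambda$-calculus. The nondeterministic constructs of [15], and the quotient of rigid terms used there, are not considered here.
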